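\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{defn}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Wang's parity theorem for mock theta functions]
{An elementary proof of Wang's parity theorem for mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that 21 of the 44 classical mock theta functions have almost all of their coefficients even, and he located the odd coefficients of 20 of them. We give a short proof that starts from the Eulerian series and quotes only textbook results. No Hecke-type or Appell--Lerch representation is assumed, and one pigeonhole argument replaces the ideal theory of four real quadratic fields. The proof also settles the remaining function: the coefficient of $q^n$ in the third order mock theta function $\rho(q)$ is odd if and only if $3n+2=p^{4a+1}m^2$ with $p$ prime and $p\nmid m$.
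\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Mock theta functions first appeared in the letter that Ramanujan sent to Hardy in January 1920. The examples in that letter are $q$-series in Eulerian form, sorted into orders 3, 5 and 7. The lost notebook and later work added functions of orders 2, 3, 6, 8 and 10, and the classical list now has 44 members. Two of them are
\begin{align*}
\psi^{(3)}(q):=\sum_{n=1}^\infty \frac{q^{n^2}}{(q;q^2)_n} \quad\text{and}\quad \psi_1^{(5)}(q):=\sum_{n=0}^\infty q^{n(n+1)/2}(-q;q)_n.
\end{align*}
As in \cite{Chen-Wang,Wang}, the superscript records the order. For $|q|<1$ and $0\leq n\leq\infty$ we write
\begin{align*}
(x;q)_n=\prod_{0\leq i<n}(1-xq^i), \qquad (x,y;q)_n=(x;q)_n(y;q)_n.
\end{align*}

Much of the theory rests on rewriting the Eulerian series in other forms. Watson \cite{Watson} expressed the third order functions as Appell--Lerch series, and Andrews \cite{Andrews-TAMS} used Bailey pairs to express functions of orders 5 and 7 as Hecke-type series. The even orders were treated by Andrews and Hickerson \cite{Andrews-Hickerson}, Berndt and Chan \cite{Berndt-Chan}, Choi \cite{Choi}, and Cui, Gu and Hao \cite{CGH}, among others. Chen and Wang \cite{Chen-Wang} derived many of these formulas by a common method.

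Our subject is the parity of $c(g;n)$, the coefficient of $q^n$ in a mock theta function $g(q)$.
\begin{defn}
A power series $g$ with integer coefficients is of \textit{parity type} $(1,0)$ if the set of $n\geq 0$ for which $c(g;n)$ is odd has natural density zero.
\end{defn}
Andrews \cite{Andrews-Durfee} determined the odd coefficients of $\omega^{(3)}(q)$, and those of $\psi^{(3)}(q)$ can be read off from the work of Andrews, Garvan and Liang \cite{AGL}. Wang \cite[Theorem 1.1]{Wang} then showed that 21 classical mock theta functions are of parity type $(1,0)$, and he found the odd coefficients of all of them except $\rho^{(3)}(q)$. Chen and Garvan \cite{Chen-Garvan} refined several of these results to the modulus 4 by means of Hurwitz class numbers.

The purpose of this paper is to give a simpler proof of Wang's theorem. We state it with all the characterizations written out. The one for $\rho^{(3)}(q)$, which was left open in \cite{Wang}, appears to be new. Let
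\begin{align*}
\PP:=\{p^{4a+1}m^2: \ p \text{ prime},\ a\geq 0,\ m\geq 1,\ p\nmid m\}.
\end{align*}

\begin{theorem}\label{thm-main}
The $21$ mock theta functions below are of parity type $(1,0)$. Their odd coefficients are as follows.

$(1)$ For $g$ in the next table, $c(g;n)$ is odd if and only if $n$ has the stated form with $j\in\ZZ$.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c||c|c}
g & n & g & n\\ \hline
B^{(2)} & 2j^2+2j & V_0^{(8)} & 0\\
\nu^{(3)} & 3j^2+2j & \phi^{(10)} & 5j^2+2j\\
\omega^{(3)} & 6j^2+4j & \psi^{(10)} & 5j^2+4j+1\\
\rho^{(6)} & j^2+j & &
\end{array}
\]

$(2)$ For $g$ in the next table, $c(g;n)$ is odd if and only if $N\in\PP$.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c||c|c||c|c}
g & N & g & N & g & N\\ \hline
A^{(2)},\ U_1^{(8)} & 8n-1 & \psi_0^{(5)} & 60n-1 & T_0^{(8)} & 16n-1\\
\psi^{(3)},\ \phi_-^{(6)} & 24n-1 & \psi_1^{(5)} & 60n+11 & T_1^{(8)} & 16n+7\\
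\rho^{(3)} & 3n+2 & F_0^{(5)}-1 & 120n-1 & V_1^{(8)} & 4n-1\\
\sigma^{(6)} & 12n-1 & F_1^{(5)} & 120n+71 & &
\end{array}
\]

$(3)$ The coefficient $c(\psi_-^{(6)};n)$ is odd if and only if $8n-3=p^{4a+1}m^2$ with $p\equiv 5 \pmod{24}$, or $8n-3=3p^{4a+1}m^2$ with $p\equiv 23\pmod{24}$, where $p$ is prime and $p\nmid m$.
\end{theorem}

Wang's proof quotes a Hecke-type or Appell--Lerch representation for each of sixteen functions and reduces it modulo 2. The lattice points that arise are counted with the help of units and ideals in $\ZZ[\sqrt{d}]$ for $d=2,3,6,15$. The last of these rings has class number 2 and needs its own argument. The function $\rho^{(3)}(q)$ requires dissections of an Appell--Lerch sum, several theta function identities and an induction on residue classes modulo powers of 2.

We keep Wang's idea of reducing modulo 2 and counting lattice points, but we make the reduction at the start. The Eulerian series then fall into a few families, and every Bailey pair that we need, apart from those for order 10, comes from one first order recurrence. The lattice points all lie on the curves
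\begin{align*}
(k^2-1)v^2-w^2=N, \qquad 0<w<(k-1)v, \qquad k\in\{2,3,4,5\}.
\end{align*}
The inequality $w<(k-1)v$ is exactly the bound that Thue's pigeonhole argument delivers. So the primitive points correspond to pairs of square roots of $k^2-1$ modulo $N$, and no units, ideals or class numbers enter. Finally, $\rho^{(3)}(q)$ is congruent to a divisor sum, so it need not be dissected.

Section \ref{sec-pre} contains the pigeonhole argument and the Bailey pairs. Sections \ref{sec-2}--\ref{sec-10} apply them to the functions of orders 2, 3, 5, 6, 8 and 10, and together they prove Theorem \ref{thm-main}. Section \ref{sec-concluding} records a consequence for $\rho^{(3)}(q)$.

\section{Preliminaries}\label{sec-pre}
From the theory of $q$-series we take the following classical formulas, all of which are in \cite[Chapter 1]{Gasper-Rahman}:
\begin{gather}
\sum_{n=0}^\infty\frac{z^n}{(q;q)_n}=\frac{1}{(z;q)_\infty}, \qquad \sum_{n=0}^\infty\frac{q^{\binom n2}z^n}{(q;q)_n}=(-z;q)_\infty, \label{Euler}\\
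\sum_{i=0}^L\frac{q^{\binom i2}z^i}{(q;q)_i(q;q)_{L-i}}=\frac{(-z;q)_L}{(q;q)_L}, \label{binomial}\\
\sum_{n=0}^\infty\frac{(a,b;q)_n}{(q,c;q)_n}\Big(\frac{c}{ab}\Big)^n=\frac{(c/a,c/b;q)_\infty}{(c,c/(ab);q)_\infty}, \label{Gauss}\\
\sum_{n=0}^\infty\frac{(b;q)_n}{(c;q)_n}z^n=\sum_{n=0}^\infty\frac{(c/b;q)_n(-bz)^nq^{\binom n2}}{(c;q)_n(z;q)_{n+1}}, \label{Jackson}\\
\sum_{n=-\infty}^\infty(-1)^nq^{n(3n-1)/2}=(q;q)_\infty. \label{pentagonal}
\end{gather}
They are Euler's two expansions, the $q$-binomial theorem, the $q$-Gauss sum, Jackson's ${}_2\phi_2$ transformation with one parameter equal to $q$, and the pentagonal number theorem. Each holds wherever its left side converges. From number theory we use quadratic reciprocity and the estimate $\pi(x)=o(x)$ for the number of primes up to $x$.

Let $\tau(N)$ be the number of positive divisors of $N$.
\begin{lemma}\label{lem-P}
We have $\tau(N)\equiv 2\pmod 4$ if and only if $N\in\PP$. The set $\PP$ has density zero.
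\end{lemma}
\begin{proof}
The first assertion follows from $\tau(\prod p_i^{e_i})=\prod(e_i+1)$. Every element of $\PP$ is a prime times a square. So for any integer $M\geq 1$, the number of elements up to $x$ is at most $M\pi(x)+\sum_{m>M}x/m^2\leq x/M+o(x)$.
\end{proof}
Thus all the sets of $n$ described in Theorem \ref{thm-main} have density zero, and it remains to prove statements (1)--(3).

For $k\in\{2,3,4,5\}$ put $D=k^2-1$ and
\begin{align*}
R_k(N):=\#\{(v,w)\in\ZZ^2:\ Dv^2-w^2=N,\ \ 0<w<(k-1)v\}.
\end{align*}
Note that $R_k(N)=0$ for $N\leq 0$. The pigeonhole argument in the next proof is Thue's. See Matthews \cite{Matthews} for its use with other small indefinite forms.

\begin{lemma}\label{lem-R}
Let $N_0$ be a positive integer, and let $k$, $N$ and $N_0$ satisfy one column of the table
\[
\begin{array}{c|c|c|c|c|c}
k & 2 & 3 & 4 & 5 & 5\\ \hline
N & N_0 & N_0 & N_0 & N_0 & 3N_0\\
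N_0 & 11 \bmod 12 & 7\bmod 8 & 11 \text{ or } 59\bmod 60 & 23\bmod 24 & 5\bmod 24
\end{array}
\]
Then $R_k(N)$ is odd if and only if $N_0\in\PP$.
\end{lemma}
\begin{proof}
In each column $N\equiv3\pmod 4$, and $N_0$ is a nonsquare prime to $2D$. The condition on $N_0$ is preserved when $N_0$ is divided by a square factor. By quadratic reciprocity, $D$ is a square modulo every prime that satisfies this condition.

Put $h=2k-2$. For positive $v,w$ with $Dv^2-w^2=N$ we have
\begin{align}\label{cone}
w<(k-1)v \iff v^2<N/h.
\end{align}
Let $R^*(N)$ be the number of pairs counted by $R_k(N)$ that have $\gcd(v,w)=1$. For such a pair $v$ is prime to $N$, and $t\equiv w/v \pmod N$ satisfies $t^2\equiv D\pmod N$. We claim that $(v,w)\mapsto\{t,-t\}$ is a bijection onto the pairs of square roots of $D$ modulo $N$.

Suppose that $(v,w)$ and $(v',w')$ have the same image. Then $N$ divides $wv'-w'v$ or $wv'+w'v$. By \eqref{cone}, both $wv'$ and $w'v$ are positive and less than $(k-1)vv'<N/2$. Hence $wv'=w'v$, and the two coprime pairs are equal.

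Now let $t^2\equiv D\pmod N$. Since $h\in\{2,4,6,8\}$ and $N\equiv 3\pmod 4$, the number $hN$ is not a square. So more than $N$ integer pairs satisfy $0\leq v<\sqrt{N/h}$ and $0\leq w<\sqrt{hN}$, and two of them give the same value of $w-tv$ modulo $N$. Their difference is a nonzero pair $(v,w)$ with
\begin{align*}
w\equiv tv \pmod N, \qquad v^2<N/h, \qquad w^2<hN.
\end{align*}
As $D$ is not a square,
\begin{align*}
Dv^2-w^2=mN \quad\text{for a nonzero integer $m$ with}\quad 2-2k<m<(k+1)/2.
\end{align*}
This $m$ is a square modulo $D$. In the first four columns this holds because $-mN\equiv w^2$ and $-N$ is the square of a unit modulo $D$. In the last column we have $m\equiv w^2\pmod 8$, while $3\mid w$ and $8v^2-3(w/3)^2=mN_0$ give $m\equiv v^2\pmod 3$.

The squares modulo $3,8,15,24$ are $\{0,1\}$, $\{0,1,4\}$, $\{0,1,4,6,9,10\}$ and $\{0,1,4,9,12,16\}$. So either $m=1$, or $k=4$ and $m=-5$. The latter would give $v^2+w^2\equiv3\pmod4$. Therefore $Dv^2-w^2=N$. Here $vw\neq0$, because $N>0$ and $D\nmid N$. If we write $w=tv+Nx$ and $t^2=D+Ny$, the equation becomes $-yv^2-x(tv+w)=1$, so $\gcd(v,w)=1$. By \eqref{cone}, the pair $(|v|,|w|)$ is a preimage of $\{t,-t\}$. This proves the claim.

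By the Chinese remainder theorem, $R^*(N)$ is therefore $0$ or $2^{\ell-1}$, where $\ell$ is the number of distinct primes dividing $N_0$. (The factor 3 in the last column contributes only the root $t\equiv0$.) If $N_0=p^e$, then by the first paragraph $e$ is odd and $D$ is a square modulo $p$, so $R^*(N)=1$. Hence $R^*(N)$ is odd exactly when $N_0$ is a prime power, and
\begin{align*}
R_k(N)=\sum_{f^2\mid N_0}R^*(N/f^2)\equiv\#\{f\geq1: N_0/f^2\text{ is a prime power}\}\pmod 2.
\end{align*}
The last number is $i+1$ if $N_0=p^{2i+1}m^2$ with $p\nmid m$, and it is 0 otherwise.
\end{proof}

We turn to Bailey pairs. From now on $\equiv$ with no modulus means congruence modulo 2. For series this is equality in the field $\mathbb{F}_2((q))$, where signs may be ignored and $(1+x)^2\equiv1+x^2$. We put
\begin{align*}
Q=q^2,\qquad (Q)_n=(Q;Q)_n,\qquad M_s(n,r)=\frac{1}{(Q)_{n-r}(Q)_{n+r+s}},
\end{align*}
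with $1/(Q)_n=0$ for $n<0$. Note the symmetry $M_s(n,r)=M_s(n,-s-r)$. The next lemma lists three standard cases of Bailey's lemma \cite{Bailey}.

\begin{lemma}\label{lem-Bailey}
Let $s\in\{1,2\}$, and let $\alpha_r,\beta_n$ be power series with $\beta_n\equiv\sum_{r=0}^n\alpha_rM_s(n,r)$ for all $n\geq 0$. Then
\begin{align}
\sum_{n=0}^\infty q^{n^2+(2s-1)n}(Q)_n\beta_n&\equiv\sum_{r=0}^\infty\frac{q^{r^2+(2s-1)r}\alpha_r}{(1+q^{2r+2})^{s-1}}, \label{B1}\\
\sum_{n=0}^\infty q^n(Q)_n(q;Q)_{n+s-1}\beta_n&\equiv\sum_{r=0}^\infty\frac{q^r\alpha_r}{1+q^{2r+s}}, \label{B2}\\
\sum_{n=0}^\infty Q^{n^2+sn}\beta_n&\equiv\frac{1}{(Q)_\infty}\sum_{r=0}^\infty Q^{r^2+sr}\alpha_r. \label{B3}
\end{align}
\end{lemma}
\begin{proof}
With $z=Q^{s+1}/(xy)$, formula \eqref{Gauss} gives
\begin{align*}
\sum_{n=r}^\infty(x,y;Q)_nz^nM_s(n,r)=(x,y;Q)_rz^r\,\frac{(Q^{r+s+1}/x,Q^{r+s+1}/y;Q)_\infty}{(Q,z;Q)_\infty}.
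\end{align*}
Let $(x,y)$ tend to $(Q,\infty)$, $(Q,q^{2s-1})$ and $(\infty,\infty)$ in turn, and in the second case multiply by $(q;Q)_{s-1}$. Then multiply by $\alpha_r$ and sum over $r$.
\end{proof}

\begin{lemma}\label{lem-rec}
Let $s\in\{1,2\}$, and let $P(y)\in\mathbb{F}_2[q][y]$ have degree at most $2$ in $y$, with $P(0)=1$. Given power series $u_0,u_1,\dots$, put $u_{-1}=\beta_{-1}=0$ and
\begin{gather*}
\alpha_r=(1+Q^{2r+s})u_r,\qquad \beta_n=\sum_{r=0}^n\alpha_rM_s(n,r),\\
E_r=Q^{-r}P(Q^r)u_r+Q^{3r+2s-3}P(Q^{1-r-s})u_{r-1}.
\end{gather*}
Then for $n\geq0$,
\begin{align}\label{rec}
P(Q^n)\beta_n+\beta_{n-1}\equiv Q^n\sum_{r=0}^nE_rM_{s-1}(n,r).
\end{align}
In particular, $\beta_n\equiv1/\prod_{i=0}^nP(Q^i)$ provided that for all $r\geq0$,
\begin{align}\label{unit}
E_r\equiv\begin{cases}1&\text{if $s=1$ and $r=0$},\\ q^{r^2-r}(1+q^{2r})&\text{if $s=1$ and $r\geq1$},\\ q^{r^2-r}(1+q^{4r+2})&\text{if $s=2$}.\end{cases}
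\end{align}
\end{lemma}
\begin{proof}
Put $a=Q^s$ and $x=Q^r$. We have
\begin{multline*}
(1+ax^2)\Big(P(y)+\Big(1+\frac yx\Big)(1+axy)\Big)\\
\equiv\frac yxP(x)(1+axy)+a^2x^3y\,P\Big(\frac1{ax}\Big)\Big(1+\frac yx\Big),
\end{multline*}
since both sides have degree at most 2 in $y$ and agree at $y=0$, $x$ and $1/(ax)$. Set $y=Q^n$. Multiplying $M_s(n,r)$ by $1+axy$, by $1+y/x$, or by both, gives $M_{s-1}(n,r)$, $M_{s-1}(n,r+1)$ and $M_s(n-1,r)$, respectively. So \eqref{rec} follows when we multiply the identity by $u_rM_s(n,r)$ and sum over $0\leq r\leq n$.

If \eqref{unit} holds, then by the symmetry of $M_{s-1}$ and by \eqref{binomial} with $i=n-j$, the sum in \eqref{rec} is
\begin{align*}
\sum_{j\in\ZZ}Q^{\binom j2}M_{s-1}(n,j)\equiv Q^{\binom n2}\frac{(Q^{1-n};Q)_{2n+s-1}}{(Q)_{2n+s-1}}.
\end{align*}
This is 1 for $n=0$ and 0 for $n\geq1$.
\end{proof}

We now connect the Eulerian series with $R_k$. The Bailey pairs in the next proof are reductions modulo 2 of pairs going back to Andrews \cite{Andrews-TAMS}. The double sums that result are reductions of Hecke-type series in \cite{Andrews-TAMS,Andrews-Hickerson,Berndt-Chan,CGH}.

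\begin{lemma}\label{lem-key}
For the indicated values of $\kappa$ we have
\begin{align}
\sum_{n=0}^\infty\frac{q^{(n+1)(n+2)}(Q)_n}{(q;Q)_{n+1}^{3-\kappa}}&\equiv\sum_{n=0}^\infty R_{\kappa+1}\big(2\kappa(\kappa+2)n-1\big)q^n &&(\kappa=1,2,3), \label{K1}\\
\sum_{n=0}^\infty\frac{q^{n+1}(Q)_n}{(q;Q)_{n+1}^{2-\kappa}}&\equiv\sum_{n=0}^\infty R_{2\kappa+1}\big(4\kappa(\kappa+1)n-1\big)q^n &&(\kappa=1,2), \label{K2}\\
\sum_{n=0}^\infty\frac{q^{n(n+1)}(Q)_n}{(q;Q)_{n+1}^{3-\kappa}}&\equiv\sum_{n=0}^\infty R_{\kappa+1}\big(2\kappa(\kappa+2)n+4\kappa-1\big)q^n &&(\kappa=2,3), \label{K3}\\
\sum_{n=0}^\infty\frac{q^{n}(Q)_n}{1+q^{2n+1}}&\equiv\sum_{n=0}^\infty R_5(24n+15)q^n. \label{K4}
\end{align}
\end{lemma}
\begin{proof}
\textit{Step 1: two Bailey pairs.} Let $P(y)=(1+qy)^{3-\kappa}$, so that
\begin{align*}
P(Q^{-1-r})=q^{-(3-\kappa)(2r+1)}P(Q^r).
\end{align*}
For real $x$ put
\begin{align*}
\theta(x)=\sum_{\substack{0<Y<\kappa x\\ Y\equiv\pm1\ (\mathrm{mod}\ 2\kappa)}}q^{(1-Y^2)/(4\kappa)}.
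\end{align*}

For $s=2$ take $u_r=q^{(\kappa+1)(r+1)^2-2(r+1)}\theta(2r+2)$ in Lemma \ref{lem-rec}. Then
\begin{align*}
E_r\equiv P(Q^r)\,q^{(\kappa+1)r^2+(\kappa-1)(2r+1)}\big(\theta(2r+2)-\theta(2r)\big).
\end{align*}
The difference comes from $Y=2\kappa r+1$ and $Y=2\kappa(r+1)-1$, which are a single value when $\kappa=1$. It is congruent to $q^{-\kappa r^2-r}(1+q^{-2r-1})^{\kappa-1}$, so \eqref{unit} holds.

For $s=1$ and $\kappa\in\{2,3\}$ take $u_r=q^{(\kappa+1)r^2+2r}\theta(2r+1)/P(Q^r)$. Then $E_0=\theta(1)=1$, and for $r\geq1$,
\begin{align*}
E_r\equiv q^{(\kappa+1)r^2}\big(\theta(2r+1)-\theta(2r-1)\big).
\end{align*}
The difference comes from $Y=2\kappa r\pm1$ and equals $q^{-\kappa r^2}(q^{-r}+q^r)$, so \eqref{unit} holds again.

In both cases the $u_r$ are power series, and we conclude that $\beta_n\equiv1/(q;Q)_{n+1}^{3-\kappa}$.

\textit{Step 2: double sums.} Insert the pair with $s=2$ into \eqref{B1} and \eqref{B2}, multiply by $q^2$ and $q$ respectively, and replace $r+1$ by $r$. The left sides of \eqref{K1} and \eqref{K2} become
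\begin{align*}
\sum_{r=1}^\infty q^{\lambda r^2}(q^{-r}+q^r)\theta(2r),
\end{align*}
with $\lambda=\kappa+2$ and $\lambda=\kappa+1$, respectively. Next insert the pair with $s=1$. The left sides of \eqref{K3} and \eqref{K4} become
\begin{align*}
\sum_{r=0}^\infty q^{\lambda r^2+3r}\big(1+q^{(\lambda-3)(2r+1)}\big)\theta(2r+1)\quad\text{and}\quad\sum_{r=0}^\infty q^{3r^2+3r}\theta(2r+1).
\end{align*}
In the first sum $\lambda=\kappa+2$. In the second $\kappa=2$, and we put $\lambda=3$.

Let $\delta=1$ for \eqref{K1} and \eqref{K2}, and $\delta=3$ for \eqref{K3} and \eqref{K4}. Then each of the four sums equals
\begin{align}\label{Hecke}
\sum_{\substack{X>0\\ X\equiv\pm\delta\ (\mathrm{mod}\ 2\lambda)}}q^{(X^2-\delta^2)/(4\lambda)}\,\theta(X/\lambda).
\end{align}
To see this for $\delta=1$, write $X=2\lambda r\pm1$. Then $\theta(X/\lambda)=\theta(2r)$, because $\kappa X/\lambda$ differs from the even integer $2\kappa r$ by less than 1. In particular $X=1$ contributes nothing. For $\delta=3$, write $X=\lambda(2r+1)\pm(\lambda-3)$. Then $\theta(X/\lambda)=\theta(2r+1)$, because $\kappa X/\lambda$ differs from $\kappa(2r+1)$ by less than $\kappa-1$, while every $Y\equiv\pm1\pmod{2\kappa}$ differs from it by at least $\kappa-1$.

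\textit{Step 3: change of variables.} The coefficient of $q^n$ in \eqref{Hecke} counts the solutions of
\begin{align}\label{XY}
\kappa X^2-\lambda Y^2=4\kappa\lambda n+\kappa\delta^2-\lambda,\qquad 0<\lambda Y<\kappa X,
\end{align}
with $X\equiv\pm\delta\pmod{2\lambda}$ and $Y\equiv\pm1\pmod{2\kappa}$. These two congruences hold for every solution in odd integers. For $Y$ this is clear when $\kappa\leq2$, and when $\kappa=3$ it follows by reducing \eqref{XY} modulo 3. Then $Y^2\equiv1\pmod{4\kappa}$, so \eqref{XY} shows that $\lambda$ divides $\frac{X-\delta}{2}\cdot\frac{X+\delta}{2}$. The two factors have opposite parity and $\lambda\in\{2,3,4,5\}$, so $\lambda$ divides one of them.

Finally, put
\begin{align*}
k=\frac{\lambda+\kappa}{\lambda-\kappa},\qquad N=\frac{4\kappa\lambda n+\kappa\delta^2-\lambda}{\lambda-\kappa}.
\end{align*}
These are the index and the argument of $R$ in \eqref{K1}--\eqref{K4}, and $N$ is odd. The substitution $X=(k+1)v-w$, $Y=(k-1)v-w$ matches integer pairs $(v,w)$ with integer pairs $(X,Y)$ of equal parity, and it gives
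\begin{align*}
\kappa X^2-\lambda Y^2=(\lambda-\kappa)(Dv^2-w^2),\qquad \kappa X-\lambda Y=(\lambda-\kappa)w.
\end{align*}
So \eqref{XY} becomes $Dv^2-w^2=N$ with $0<w<(k-1)v$. Every such pair has $X\equiv Y\equiv Dv^2-w^2\equiv1$. Hence the coefficient is $R_k(N)$.
\end{proof}

\section{Mock theta functions of order 2}\label{sec-2}
The second order functions in Theorem \ref{thm-main} are
\begin{align*}
A^{(2)}(q)&:=\sum_{n=0}^\infty\frac{q^{n+1}(-q^2;q^2)_n}{(q;q^2)_{n+1}}=\sum_{n=0}^\infty\frac{q^{(n+1)^2}(-q;q^2)_n}{(q;q^2)_{n+1}^2},\\
B^{(2)}(q)&:=\sum_{n=0}^\infty\frac{q^{n}(-q;q^2)_n}{(q;q^2)_{n+1}}=\sum_{n=0}^\infty\frac{q^{n^2+n}(-q^2;q^2)_n}{(q;q^2)_{n+1}^2}.
\end{align*}
In each line the two series agree by \eqref{Jackson} in base $q^2$, with $z=q$, $c=q^3$ and $b=-q^2$ or $b=-q$.

\begin{theorem}\label{thm-2}
The coefficient $c(A^{(2)};n)$ is odd if and only if $8n-1\in\PP$. Moreover, $B^{(2)}(q)\equiv\sum_{j\geq0}q^{2j^2+2j}$.
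\end{theorem}
\begin{proof}
By \eqref{K2} with $\kappa=1$ we have $c(A^{(2)};n)\equiv R_3(8n-1)$, and Lemma \ref{lem-R} applies. Next,
\begin{align*}
B^{(2)}(q)\equiv\sum_{i=0}^\infty\frac{q^i}{1-q^{2i+1}}=\sum_{i,j\geq0}q^{2ij+i+j},
\end{align*}
and the terms with $i\neq j$ cancel in pairs modulo 2.
\end{proof}

\section{Mock theta functions of order 3}\label{sec-3}
Besides $\psi^{(3)}(q)$, which was defined in Section \ref{sec-intro}, we consider
\begin{gather*}
\nu^{(3)}(q):=\sum_{n=0}^\infty\frac{q^{n(n+1)}}{(-q;q^2)_{n+1}},\qquad
\omega^{(3)}(q):=\sum_{n=0}^\infty\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}^2},\\
\rho^{(3)}(q):=\sum_{n=0}^\infty\frac{q^{2n(n+1)}(q;q^2)_{n+1}}{(q^3;q^6)_{n+1}}.
\end{gather*}

\begin{theorem}\label{thm-3-psi}
The coefficient $c(\psi^{(3)};n)$ is odd if and only if $24n-1\in\PP$.
\end{theorem}
\begin{proof}
Formula \eqref{Jackson} in base $q^2$ with $(b,c,z)=(-q^2,0,q)$ gives $\psi^{(3)}(q)=\sum_{n\geq0}q^{n+1}(-q^2;q^2)_n$. So $c(\psi^{(3)};n)\equiv R_5(24n-1)$ by \eqref{K2} with $\kappa=2$, and Lemma \ref{lem-R} applies.
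\end{proof}

\begin{theorem}\label{thm-3-nu}
We have $\nu^{(3)}(q)\equiv\sum_{j\in\ZZ}q^{3j^2+2j}$ and $\omega^{(3)}(q)\equiv\sum_{j\in\ZZ}q^{6j^2+4j}$.
\end{theorem}
\begin{proof}
In Lemma \ref{lem-rec} take $s=1$, $P(y)=(1+y)(1+qy)$ and $u_r=q^{2r^2+r}/(1+q^{2r+1})$. Both terms of $E_r$ are congruent to $q^{2r^2-r}(1+q^{2r})$, so $E_r\equiv0$. Since $\beta_0\equiv1/(1+q)$, recurrence \eqref{rec} gives $\beta_n\equiv1/\big((Q)_n(q;Q)_{n+1}\big)$. Now \eqref{B1} reads
\begin{align*}
\nu^{(3)}(q)\equiv\sum_{r=0}^\infty q^{3r^2+2r}(1+q^{2r+1})=\sum_{j\in\ZZ}q^{3j^2+2j}.
\end{align*}
Finally, $\omega^{(3)}(q)\equiv\nu^{(3)}(q^2)$ term by term.
\end{proof}

For $\rho^{(3)}(q)$ we need the well-known symmetry of Lerch's sum (see \cite[Chapter 1]{Zwegers}), which has a short direct proof. Let $J(w;q)=\sum_{i\in\ZZ}(-w)^iq^{\binom i2}$.

\begin{lemma}\label{lem-Lerch}
Let $0<|q|<1$. For nonzero $z,w$ that are not integral powers of $q$, the expression
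\begin{align}\label{Lerch}
J(w;q)\sum_{r\in\ZZ}\frac{(-z)^rq^{r(r+1)/2}}{1-wq^r}
\end{align}
is symmetric in $z$ and $w$.
\end{lemma}
\begin{proof}
Put $S_d=\sum_{i\leq d}(-1)^iq^{\binom i2}$. The terms with indices $i$ and $1-i$ cancel, so $S_d=S_{-d}$ and $J(1;q)=0$. A shift of the index then gives $J(q^{-r};q)=0$. Hence $J(w;q)/(1-wq^r)$ is holomorphic for $w\neq0$, and its Laurent series may be computed for small $|w|$. The coefficient of $w^m$ is
\begin{align*}
\sum_{i\leq m}(-1)^iq^{\binom i2+r(m-i)}=(-1)^rq^{rm-r(r+1)/2}S_{m-r}.
\end{align*}
So \eqref{Lerch} equals $\sum_{r,m\in\ZZ}z^rw^mq^{rm}S_{m-r}$. This series is symmetric, and it converges absolutely because $S_d=S_{-|d|}=O(|q|^{d^2/2})$.
\end{proof}

\begin{theorem}\label{thm-3-rho}
We have $c(\rho^{(3)};n)\equiv\frac12\tau(3n+2)\pmod2$. Hence $c(\rho^{(3)};n)$ is odd if and only if $3n+2\in\PP$.
\end{theorem}
\begin{proof}
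Let $\epsilon\in\{0,1\}$. In Lemma \ref{lem-rec} take $s=1$, $P(y)=1+\epsilon qy+q^2y^2$ and $u_r=q^{r^2+r}/P(Q^r)$. Since $P(Q^{-r})=q^{2-4r}P(Q^{r-1})$, condition \eqref{unit} holds. With $x_r=q^{2r+1}$, formula \eqref{B3} becomes
\begin{align*}
\sum_{n=0}^\infty\frac{q^{2n(n+1)}}{\prod_{i=0}^n(1+\epsilon x_i+x_i^2)}\equiv\frac1{(Q)_\infty}\sum_{r=0}^\infty\frac{q^{3r^2+3r}(1+x_r^2)}{1+\epsilon x_r+x_r^2}.
\end{align*}
Modulo 2 the left side is $\omega^{(3)}(q)$ for $\epsilon=0$ and $\rho^{(3)}(q)$ for $\epsilon=1$, so these are the reductions of two formulas of Watson \cite{Watson}. Add them, and use $x_{-1-r}=x_r^{-1}$ together with
\begin{align*}
1+\frac{1+x^2}{1+x+x^2}\equiv\frac{x}{1+x^3}+\frac{x^{-1}}{1+x^{-3}}.
\end{align*}
This gives the first congruence in
\begin{align}\label{rho-omega}
\rho^{(3)}(q)+\omega^{(3)}(q)\equiv\frac1{(Q)_\infty}\sum_{r\in\ZZ}\frac{q^{3r^2+5r+1}}{1+q^{6r+3}}\equiv\sum_{r\in\ZZ}\frac{q^{3r^2+6r+1}}{1+q^{6r+2}}.
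\end{align}
The second is Lemma \ref{lem-Lerch} with $(q,z,w)\to(q^6,q^2,q^3)$, because $J(q^3;q^6)=\sum_i(-1)^iq^{3i^2}\equiv1$, and $J(q^2;q^6)=(Q)_\infty$ by \eqref{pentagonal}.

Put $a=|3r+1|$ and expand the $r$th term of the last sum in powers of $q$. The exponents $n$ that occur are given by $3n+2=a(a+4+6i)$ if $r\geq0$, and by $3n+2=a(a+2+6i)$ if $r<0$, where $i\geq0$. Thus modulo 2, the coefficient of $q^n$ in \eqref{rho-omega} counts the factorizations $3n+2=ab$ with $0<a<b$ and $b-a$ even.

Factorizations with $b-a$ odd exist only when $3n+2$ is even, and then they correspond to the divisors of its odd part. Since $3n+2$ is not a square, their number is odd exactly when $3n+2$ is twice a square. By Theorem \ref{thm-3-nu}, this is exactly when $c(\omega^{(3)};n)$ is odd. So $c(\rho^{(3)};n)$ is congruent to the number of all factorizations with $0<a<b$, which is $\frac12\tau(3n+2)$. Now apply Lemma \ref{lem-P}.
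\end{proof}

\section{Mock theta functions of order 5}\label{sec-5}
The four functions of order 5 to be treated are $\psi_1^{(5)}(q)$, defined in Section \ref{sec-intro}, and
\begin{gather*}
\psi_0^{(5)}(q):=\sum_{n=0}^\infty q^{(n+1)(n+2)/2}(-q;q)_n,\\
F_0^{(5)}(q):=\sum_{n=0}^\infty\frac{q^{2n^2}}{(q;q^2)_n},\qquad F_1^{(5)}(q):=\sum_{n=0}^\infty\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}}.
\end{gather*}

\begin{theorem}\label{thm-5-psi}
The coefficient $c(\psi_0^{(5)};n)$ is odd if and only if $60n-1\in\PP$, and $c(\psi_1^{(5)};n)$ is odd if and only if $60n+11\in\PP$.
\end{theorem}
\begin{proof}
For $\kappa=3$, the left sides of \eqref{K1} and \eqref{K3} are congruent to $\psi_0^{(5)}(q^2)$ and $\psi_1^{(5)}(q^2)$. So the two coefficients are congruent to $R_4(60n-1)$ and $R_4(60n+11)$, and Lemma \ref{lem-R} applies.
\end{proof}

As in \cite{Wang}, the statements for $F_0^{(5)}(q)$ and $F_1^{(5)}(q)$ in Theorem \ref{thm-main} now follow from two relations due to Ramanujan and first proved by Watson \cite{Watson-2}. We include a proof by interchange of summations, a method that Andrews \cite{Andrews-1966} applied to such identities.

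\begin{theorem}\label{thm-5-F}
For $n\geq0$ we have $c(F_0^{(5)}-1;n)=c(\psi_0^{(5)};2n)$ and $c(F_1^{(5)};n)=c(\psi_1^{(5)};2n+1)$.
\end{theorem}
\begin{proof}
For $\epsilon\in\{0,1\}$ let $\Psi_\epsilon=\sum_{n\geq0}q^{n(n+1)/2+\epsilon n}(-q;q)_n$. Then $\psi_1^{(5)}=\Psi_0$ and $\psi_0^{(5)}=q\Psi_1$. By \eqref{Euler},
\begin{align*}
(-q;q)_n=\frac{(q^2;q^2)_n}{(q;q)_n}=\frac{(q^2;q^2)_\infty}{(q;q)_n}\sum_{m=0}^\infty\frac{q^{(2n+2)m}}{(q^2;q^2)_m}.
\end{align*}
We insert this and sum over $n$, then expand $(-q^{2m+2\epsilon+1};q^2)_\infty$ and sum over $m$, using \eqref{Euler} each time:
\begin{align*}
\Psi_\epsilon&=(q^2;q^2)_\infty\sum_{m=0}^\infty\frac{q^{2m}(-q^{2m+\epsilon+1};q)_\infty}{(q^2;q^2)_m}
=(q^4;q^4)_\infty\sum_{m=0}^\infty\frac{q^{2m}(-q^{2m+2\epsilon+1};q^2)_\infty}{(q^4;q^4)_m}\\
&=\sum_{j=0}^\infty\frac{q^{j^2+2\epsilon j}(q^4;q^4)_\infty}{(q^2;q^2)_j(q^{2j+2};q^4)_\infty}.
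\end{align*}
The odd powers of $q$ come from the terms with $j=2n+1$, which simplify to $q^{(2n+1)(2n+1+2\epsilon)}/(q^2;q^4)_{n+1}$. So the odd part of $\Psi_0$ is $qF_1^{(5)}(q^2)$, and the even part of $q\Psi_1$ is $F_0^{(5)}(q^2)-1$.
\end{proof}

\section{Mock theta functions of order 6}\label{sec-6}
Here the functions are
\begin{align*}
\rho^{(6)}(q)&:=\sum_{n=0}^\infty\frac{q^{n(n+1)/2}(-q;q)_n}{(q;q^2)_{n+1}},&
\sigma^{(6)}(q)&:=\sum_{n=0}^\infty\frac{q^{(n+1)(n+2)/2}(-q;q)_n}{(q;q^2)_{n+1}},\\
\phi_-^{(6)}(q)&:=\sum_{n=1}^\infty\frac{q^n(-q;q)_{2n-1}}{(q;q^2)_n},&
\psi_-^{(6)}(q)&:=\sum_{n=1}^\infty\frac{q^n(-q;q)_{2n-2}}{(q;q^2)_n}.
\end{align*}

\begin{theorem}\label{thm-6}
We have $\rho^{(6)}(q)\equiv\sum_{j\geq0}q^{j^2+j}$. The coefficient $c(\sigma^{(6)};n)$ is odd if and only if $12n-1\in\PP$, and $c(\phi_-^{(6)};n)$ is odd if and only if $24n-1\in\PP$.
\end{theorem}
\begin{proof}
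Since $(q^2;q^4)_{n+1}\equiv(q;q^2)_{n+1}^2$, the series $\rho^{(6)}(q^2)$ is congruent term by term to the second series for $B^{(2)}(q)$. Theorem \ref{thm-2} gives the first assertion. In the same way, $\sigma^{(6)}(q^2)$ is congruent to the left side of \eqref{K1} with $\kappa=1$, and $\phi_-^{(6)}(q)$ to the left side of \eqref{K2} with $\kappa=2$. So $c(\sigma^{(6)};n)\equiv R_2(12n-1)$ and $c(\phi_-^{(6)};n)\equiv R_5(24n-1)$, and Lemma \ref{lem-R} applies.
\end{proof}

\begin{theorem}\label{thm-6-psi}
Let $n\geq1$ and write $8n-3=3^bN_0$ with $3\nmid N_0$. Then $c(\psi_-^{(6)};n)$ is odd if and only if $N_0\equiv2\pmod3$ and $N_0\in\PP$.
\end{theorem}
\begin{proof}
The series $q^{-1}\psi_-^{(6)}(q)$ is congruent term by term to the left side of \eqref{K4}. Hence $c(\psi_-^{(6)};n)\equiv R_5(24n-9)=R_5(3^{b+1}N_0)$. If 9 divides $24v^2-w^2$, then 3 divides both $w$ and $v$, so $R_5(9N)=R_5(N)$. We are left with $R_5(3N_0)$ and $N_0\equiv5\pmod8$ if $b$ is even, and with $R_5(N_0)$ and $N_0\equiv7\pmod8$ if $b$ is odd.

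If $N_0\equiv1\pmod3$, both numbers vanish, because neither $8v^2-3(w/3)^2$ with $3\mid w$ nor $24v^2-w^2$ can be 1 modulo 3. If $N_0\equiv2\pmod3$, we are in one of the last two columns of Lemma \ref{lem-R}.
\end{proof}

When $N_0\equiv2\pmod 3$, we have $N_0\equiv5\pmod{24}$ for even $b$ and $N_0\equiv23\pmod{24}$ for odd $b$. Also, $N_0=p^{4a+1}m^2$ implies $p\equiv N_0\pmod{24}$. So Theorem \ref{thm-6-psi} is statement (3) of Theorem \ref{thm-main}.

\section{Mock theta functions of order 8}\label{sec-8}
Five of the eighth order functions of Gordon and McIntosh \cite{Gordon-McIntosh} occur in Theorem \ref{thm-main}:
\begin{gather*}
T_0^{(8)}(q):=\sum_{n=0}^\infty\frac{q^{(n+1)(n+2)}(-q^2;q^2)_n}{(-q;q^2)_{n+1}},\qquad
T_1^{(8)}(q):=\sum_{n=0}^\infty\frac{q^{n(n+1)}(-q^2;q^2)_n}{(-q;q^2)_{n+1}},\\
U_1^{(8)}(q):=\sum_{n=0}^\infty\frac{q^{(n+1)^2}(-q;q^2)_n}{(-q^2;q^4)_{n+1}},\qquad
V_1^{(8)}(q):=\sum_{n=0}^\infty\frac{q^{(n+1)^2}(-q;q^2)_n}{(q;q^2)_{n+1}},\\
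V_0^{(8)}(q):=-1+2\sum_{n=0}^\infty\frac{q^{n^2}(-q;q^2)_n}{(q;q^2)_n}.
\end{gather*}

\begin{theorem}\label{thm-8}
The coefficient of $q^n$ in $T_0^{(8)}$, $T_1^{(8)}$, $U_1^{(8)}$ or $V_1^{(8)}$ is odd if and only if $16n-1$, $16n+7$, $8n-1$ or $4n-1$, respectively, lies in $\PP$. Moreover, $V_0^{(8)}(q)\equiv1$.
\end{theorem}
\begin{proof}
Taking $\kappa=2$ in \eqref{K1} and \eqref{K3}, we get $c(T_0^{(8)};n)\equiv R_3(16n-1)$ and $c(T_1^{(8)};n)\equiv R_3(16n+7)$, so Lemma \ref{lem-R} applies. The series $U_1^{(8)}(q)$ is congruent term by term to the second series for $A^{(2)}(q)$, so Theorem \ref{thm-2} applies.

For the other two functions we follow Wang \cite{Wang}, whose argument is already elementary. The claim for $V_0^{(8)}(q)$ is immediate. Next,
\begin{align*}
V_1^{(8)}(q)\equiv\sum_{m=1}^\infty\frac{q^{m^2}}{1-q^{2m-1}}=\sum_{m\geq1,\ i\geq0}q^{m^2+i(2m-1)},
\end{align*}
and $n=m^2+i(2m-1)$ means that $4n-1=(2m-1)(2m+1+4i)$. Every factorization $4n-1=ab$ with $0<a<b$ has this shape. So $c(V_1^{(8)};n)\equiv\frac12\tau(4n-1)$ for $n\geq1$, and Lemma \ref{lem-P} applies.
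\end{proof}

\section{Mock theta functions of order 10}\label{sec-10}
The last two functions are
\begin{align*}
\phi^{(10)}(q):=\sum_{n=0}^\infty\frac{q^{n(n+1)/2}}{(q;q^2)_{n+1}},\qquad \psi^{(10)}(q):=\sum_{n=1}^\infty\frac{q^{n(n+1)/2}}{(q;q^2)_n}.
\end{align*}
We use two Bailey pairs of Rogers \cite{Rogers}, which belong to group C in Slater's list \cite{Slater}. A short induction proves them modulo 2.

\begin{theorem}\label{thm-10}
We have $\phi^{(10)}(q)\equiv\sum_{j\in\ZZ}q^{5j^2+2j}$ and $\psi^{(10)}(q)\equiv\sum_{j\in\ZZ}q^{5j^2+4j+1}$.
\end{theorem}
\begin{proof}
The Gaussian coefficients $\gauss{L}{i}=(Q)_L/\big((Q)_i(Q)_{L-i}\big)$ satisfy
\begin{align*}
\gauss{L}{i}=\gauss{L-1}{i}+Q^{L-i}\gauss{L-1}{i-1}=Q^i\gauss{L-1}{i}+\gauss{L-1}{i-1}.
\end{align*}
With all sums taken over $j\in\ZZ$, put
\begin{align*}
a_n&=\sum Q^{3j^2+j}\gauss{2n}{n-2j},& z_n&=\sum Q^{3j^2+3j}\gauss{2n}{n-2j-1},\\
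b_n&=\sum Q^{3j^2+j}\gauss{2n+1}{n-2j},& b_n'&=\sum Q^{3j^2+3j}\gauss{2n+1}{n-2j}.
\end{align*}
Pairing $j$ with $-1-j$ shows that $z_n\equiv0$. The first rule gives $b_n=a_n+Q^{n+1}z_n$. The second gives $b_n'=Q^na_n+z_n$, and also $a_{n+1}=(1+Q^{n+1})b_n$ once $j$ is replaced by $-j$ in one sum. Since $a_0=1$, we get $b_n\equiv(-Q;Q)_n$ and $b_n'\equiv Q^n(-Q;Q)_n$.

Divide by $(Q)_{2n+1}=(Q)_n(-Q;Q)_n(Q;Q^2)_{n+1}$. For $\epsilon\in\{0,1\}$ this yields
\begin{align*}
\frac{Q^{\epsilon n}}{(Q)_n(Q;Q^2)_{n+1}}\equiv\sum_{j\in\ZZ}Q^{3j^2+(2\epsilon+1)j}M_1(n,2j).
\end{align*}
Both $M_1(n,r)$ and $r^2+r$ are unchanged by $r\mapsto-1-r$. So \eqref{B1} with $s=1$ also covers the terms with $j<0$, and it gives
\begin{align*}
\sum_{n=0}^\infty\frac{Q^{n(n+1)/2+\epsilon n}}{(Q;Q^2)_{n+1}}\equiv\sum_{j\in\ZZ}Q^{5j^2+(2\epsilon+2)j}.
\end{align*}
The left side is $\phi^{(10)}(Q)$ for $\epsilon=0$ and $Q^{-1}\psi^{(10)}(Q)$ for $\epsilon=1$.
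\end{proof}

In each of the series over $j$ in Theorems \ref{thm-2}, \ref{thm-3-nu}, \ref{thm-6} and \ref{thm-10} the exponents are distinct, so they are precisely the $n$ with an odd coefficient. This completes the proof of Theorem \ref{thm-main}.

\section{Concluding Remarks}\label{sec-concluding}
Wang also counted the odd coefficients asymptotically. For coprime integers $A>B>0$, he deduced from the prime number theorem for arithmetic progressions \cite[Section 2]{Wang} that
\begin{align*}
\#\{0\leq n\leq x: An+B\in\PP\}=\frac{\pi^2}{6}\prod_{p\mid A}\Big(1+\frac1p\Big)\frac{x}{\log x}+O\Big(\frac{x}{\log^2x}\Big).
\end{align*}
This estimate was not needed above. Combined with Theorem \ref{thm-3-rho}, it supplies the count that was missing from \cite{Wang}:
\begin{align*}
\#\{0\leq n\leq x: c(\rho^{(3)};n)\text{ is odd}\}=\frac{2\pi^2}{9}\frac{x}{\log x}+O\Big(\frac{x}{\log^2x}\Big).
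\end{align*}

For the other 23 classical mock theta functions, Wang conjectured that the odd coefficients have density $\frac12$ or $\frac14$. Our arguments do not address that conjecture.

\end{document}
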